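# Fragmentation and phase transitions of a rotating self-gravitating gas at small softening.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The microcanonical phase diagram of $N$ gravitating particles with given energy $E$ and angular momentum $L$ is obtained exactly, in two and three dimensions, in the limit of large $N$ and small softening length $a$. No symmetry or shape of the mass distribution is assumed. With the centre of mass fixed there are four phases: a gas, a single core, and two kinds of binary. A third fragment never forms, and the entropy has a convex intruder for every $L$. The phase boundaries are explicit curves in the variables $aE$ and $\Omega=aL^2/2$. For $1/32<\Omega<1/8$ the two binaries are separated by a first order transition, which persists at small finite $a$. Across it, the mass of the lighter body and the mean field temperature double. At $\Omega=1/32$ the mass ratio of the ground state jumps from 3:1 to 1:1. With a free centre of mass no binary forms.

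## 1. Introduction.

Particles that attract each other at all distances have no ordinary thermodynamic limit. Their binding energy grows as $N^2$, they collapse at low energy, and their specific heat can be negative, so they must be described in the microcanonical ensemble [1,2]. For gravity this requires two cut-offs, a box and a softening length $a$. If the box is round, the angular momentum is a second control parameter.

Laliena [3] derived the microcanonical weight and the mean field entropy at fixed $L$. He applied them to Thirring's model, in which particles attract only inside a prescribed central region, and found that the collapse and the convex intruder disappear at a critical $L$. He asked what remains of this picture for realistic forces, and expected a collapse into several bodies at large $L$.

The answers given since are mostly numerical. Fliegans and Gross [4] sampled 20 softened particles in a disk, with fixed centre of mass. They saw negative specific heat for all $L$ and two clusters of $L$-dependent relative size, and they argued that two clusters are favoured over three. Votyakov, De Martino, Gross and Hidmi [5,6] found symmetric and asymmetric binaries among numerical mean field solutions in a ball. Ispolatov and Karttunen [7] objected that a single core moving along the wall forms instead. Ispolatov [8] compared binaries and core–ring configurations as candidate ground states, and Chavanis and Rieutord [9] computed axisymmetric states of fermions. We know of no exact determination of the equilibrium phases.

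Here we determine them for $N\to\infty$ and $a\to0$, at all energies down to the ground state. The guiding idea is that each condensed particle costs an entropy logarithmic in the cut-off. It comes from the approximate core–halo models of non-rotating systems [2,10,11], and our decomposition into cores is in the spirit of concentration compactness [12]. Rigorous results on the removal of the softening in the canonical ensemble, and on the microcanonical mean field limit, are due to Kiessling [13]. What is new is the exact reduction of the rotating $N$-body ensemble to a problem for two core masses, and the solution of that problem.

Section 2 proves the reduction, without any mean field approximation. Section 3 shows that mean field theory gives the same states and computes their temperature. Section 4 derives the ground state and the phase diagram, and section 5 concludes.

## 2. The microcanonical distribution.

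We put $G=M=R=1$. There are $N$ particles of mass $1/N$ in the unit ball $B\subset\mathbb R^d$, $d=2$ or $3$, with potential energy

$$\Phi=-\frac1{2aN^2}\sum_{i,j}w\!\left(\frac{|\mathbf r_i-\mathbf r_j|}{a}\right).\tag{1}$$

Softened Newtonian gravity is $w(t)=(1+t^2)^{-1/2}$. We use only that $w$ is non-increasing, $w(0)=1$, $w(|\mathbf r|)$ is $C^1$, and $w(t)$ and $tw'(t)$ vanish at infinity. The terms $i=j$ shift $aE$ by $1/2N$, which is immaterial.

Take $\mathbf L$ along $z$. We call the circle $x^2+y^2=1$, $z=0$ the *equator*, and define

$$\epsilon=aE,\qquad \Omega=\tfrac12aL^2,\qquad \Lambda=\log(1/a).$$

For a probability measure $\nu$ on $B$, in particular the empirical measure of the particles, let

$$u(\mathbf r)=\int w(|\mathbf r-\mathbf r'|/a)\,d\nu(\mathbf r'),\qquad U=\frac12\int u\,d\nu,$$

$$I_z=\int(x^2+y^2)\,d\nu,\qquad K=\epsilon-\frac{\Omega}{I_z}+U .$$

We fix the total momentum and the centre of mass $\bar{\mathbf r}$ at zero. Integration over the momenta [3,4] gives the entropy as $\log Z$, up to a constant independent of $\epsilon$ and $\Omega$, where

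$$Z=\int_{B^N}\delta(\bar{\mathbf r})\,(\det I)^{-1/2}\,\big(\epsilon-\Omega\,(I^{-1})_{zz}+U\big)_+^{\,n}\;\prod_i d\mathbf r_i .\tag{2}$$

For $d=3$, $I$ is the inertia tensor and $n=(3N-8)/2$. For $d=2$, $I$ is the scalar $I_z$ and $n=N-5/2$. Since $(I^{-1})_{zz}\ge1/I_z$, only configurations with $K>0$ contribute.

Limits are taken along any sequence with $N\to\infty$ and $a\to0$, with no relation between the two. We keep $\Omega>0$ fixed. The energy may vary along the sequence provided it converges, and $\epsilon$ then denotes its limit. The constants $C,c>0$ do not depend on $N$ or $a$.

**Cores and halo.** Put $\eta=\max(\Lambda^{-1/4},N^{-1/2})$ and $k=\lfloor1/\eta\rfloor$, so that $k\to\infty$. Divide space into cubic cells of side $a\sqrt\Lambda$, and call a cell *heavy* if its mass is at least $\eta$. There are at most $k$ heavy cells.

A *core* is a connected component of the heavy cells, where cells that touch at a corner count as adjacent. The remaining cells form the *halo*. For small $a$, a core has diameter at most $a\Lambda$ and volume at most $(a\Lambda)^d$. Let $\alpha=(\alpha_1\ge\alpha_2\ge\dots)$ be the list of core masses, and $|\alpha|$ their sum.

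Points in distinct, non-adjacent cells interact with strength at most $w(\sqrt\Lambda)$. A cell and its neighbours contain halo mass at most $3^d\eta$. With $\theta=w(\sqrt\Lambda)+3^d\eta\to0$, it follows that

$$u\le\alpha_i+\theta\ \text{ on core }i,\qquad\int_{\rm halo}u\,d\nu\le\theta,\qquad U\le\frac12\sum_i\alpha_i^2+\theta .\tag{3}$$

Next let $\nu$ have zero mean. If the first core has barycentre $\mathbf q$ and the remaining mass has barycentre $\mathbf p\in B$, then $\alpha_1\mathbf q=-(1-\alpha_1)\mathbf p$. Hence

$$I_z\le\int|\mathbf r|^2d\nu\le\frac{(1-\alpha_1)^2}{\alpha_1}|\mathbf p|^2+(1-\alpha_1)+(a\Lambda)^2 .\tag{4}$$

Together with $I_z\le1$, this gives

$$I_z\le J(\alpha_1)+(a\Lambda)^2,\qquad J(\alpha_1)=\min\Big\{1,\frac{1-\alpha_1}{\alpha_1}\Big\}.\tag{5}$$

If $K\ge0$, then $I_z$ is bounded away from zero because $U\le1/2$. So (3) and (5) imply, uniformly in $\nu$,

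$$0\le K\le\epsilon-e(\alpha)+o(1),\qquad e(\alpha)=\frac{\Omega}{J(\alpha_1)}-\frac12\sum_i\alpha_i^2 .\tag{6}$$

Define

$$h(\sigma)=\min\{e(\alpha):|\alpha|=\sigma\},\qquad0\le\sigma\le1,\tag{7}$$

and call the minimizers *optimal lists*. Moving mass from a lighter core to a heavier one increases $\sum\alpha_i^2$, and leaves $J$ unchanged unless it raises $\alpha_1$ beyond $1/2$. We may therefore fill the first core up to $\min(\sigma,1/2)$, if it is lighter than that, and then merge all the others. The optimal lists have the form

$$(\sigma,0)\ \text{ if }\sigma\le\tfrac12,\qquad(\alpha_1,\sigma-\alpha_1)\text{ with }\tfrac12\le\alpha_1\le\sigma\ \text{ if }\sigma>\tfrac12 .\tag{8}$$

Thus $h$ is continuous. It is strictly decreasing: $h=\Omega-\sigma^2/2$ for $\sigma\le1/2$, and beyond that, adding mass to the second core lowers $e$.

Put $\epsilon_0=h(1)$. Let $\sigma(\epsilon)$ be the inverse of $h$ on $[\epsilon_0,\Omega]$, and set $\sigma(\epsilon)=0$ for $\epsilon\ge\Omega$. By (6), $Z$ eventually vanishes if $\epsilon<\epsilon_0$. Otherwise, every contributing configuration has

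$$|\alpha|\ge\sigma(\epsilon)-o(1).\tag{9}$$

**Upper bound on $Z$.** Let $m_j$ be the largest mass that can be covered by $j$ balls of radius $a\Lambda$. These observables do not refer to the cells, and $m_j\ge\alpha_1+\dots+\alpha_j$. We claim that, uniformly in $s\in[0,1]$,

$$\int_{m_k\ge s}\delta(\bar{\mathbf r})\,(\det I)^{-1/2}\prod_id\mathbf r_i\le e^{-N\Lambda(ds-o(1))}.\tag{10}$$

First we bound the determinant. For $d=3$, let $t_1,t_2,t_3$ be the elementary symmetric functions of the eigenvalues of $N^{-1}\sum\mathbf r_i\mathbf r_i^T$. Then $t_2=N^{-2}\sum_{i<j}|\mathbf r_i\wedge\mathbf r_j|^2$, and

$$\det I=t_1t_2-t_3\ge\tfrac89t_1t_2\ge\tfrac89N^{-3}|\mathbf r_1|^2|\mathbf r_1\wedge\mathbf r_2|^2 .$$

For $d=2$, $I\ge|\mathbf r_1|^2/N$. In both cases $(\det I)^{-1/2}$ is at most $N^{3/2}$ times a fixed integrable function of $\mathbf r_1,\mathbf r_2$.

Now move the centres of the $k$ balls to a grid of mesh $a\Lambda$, and double their radii. There are at most $(C/a)^{dk}$ choices of centres and $2^N$ choices of covered particles. The delta function removes $\mathbf r_N$ and gives a factor $N^d$. Each of the particles $3,\dots,N-1$ gives a factor at most $|B|$, and at least $sN-3$ of them give at most $Ck(a\Lambda)^d$. Since $k\le\min(\Lambda^{1/4},\sqrt N)$, the product of these factors proves (10).

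The last factor in (2) is at most $C^N$. Hence (9) and (10) give $\log Z\le-N\Lambda(d\sigma(\epsilon)-o(1))$.

**Lower bound on $Z$.** Let $\epsilon>\epsilon_0$ and $\sigma(\epsilon)<\sigma'<1$. Take an optimal list $(\alpha_1',\alpha_2')$ for $\sigma'$, and put $m=\max(\alpha_1',1/2)$. Let $\mathbf p$ be the unit vector along $x$ and $\mathbf q=-(1-m)\mathbf p/m$.

For small $b>0$ we build a density $\rho_b$ from four uniform balls. The masses $\alpha_1'$ and $\alpha_2'$ fill balls of radius $ba$ about $(1-2b)\mathbf q$ and $(1-2b)\mathbf p$. The masses $m-\alpha_1'$ and $1-m-\alpha_2'$ fill the concentric balls of radius $b$.

This density has zero mean and is supported in $|\mathbf r|\le1-b$. Its inertia tensor is diagonal, with entries at least $cb^2$. Moreover $2U\ge w(2b)(\alpha_1'^2+\alpha_2'^2)$, and $I_z\to J(\alpha_1')$ as $b\to0$, uniformly in $a$. Since $h(\sigma')<\epsilon$, we can fix $b$ so that $K[\rho_b]\ge2c_0>0$ along the sequence.

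Assign the particles to the four balls in these proportions, up to rounding. The resulting product of balls has volume $e^{-N\Lambda(d\sigma'+o(1))}$. Apply Chebyshev's inequality to the first and second moments of the positions. On at least half of this volume, $|\bar{\mathbf r}|<b$, and the recentred configuration $\{\mathbf r_i-\bar{\mathbf r}\}$ lies in $B^N$ and has $\epsilon-\Omega(I^{-1})_{zz}+U\ge c_0$.

For any $F\ge0$,

$$\int_{|\bar{\mathbf r}|<b}F(\{\mathbf r_i-\bar{\mathbf r}\})\prod_i d\mathbf r_i=b^d|B|\int F\,\delta(\bar{\mathbf r})\prod_i d\mathbf r_i .$$

Since $\det I\le1$, we get $\log Z\ge-N\Lambda(d\sigma'+o(1))$. Letting $\sigma'\downarrow\sigma(\epsilon)$ matches the upper bound. By (10), the event $m_k\ge\sigma(\epsilon)+\zeta$ therefore has probability at most $e^{-N\Lambda(d\zeta-o(1))}$.

**The dominant configurations.** Let $\epsilon_0\le\epsilon<\Omega$ and write $\sigma=\sigma(\epsilon)$. Call a sequence of zero-mean measures *extremal* if $K\ge0$ and $m_k\le\sigma+o(1)$.

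Along a subsequence, the measures converge weakly to some $\nu_*$ and each core mass converges. From now on $\alpha$ denotes the limiting list. The sum of squares converges too, since the $i$-th mass is at most $1/i$.

We have $|\alpha|\le\sigma$, and (6) gives $e(\alpha)\le\epsilon=h(\sigma)$. As $h$ is strictly decreasing, $\alpha$ is an optimal list for $\sigma$. All the inequalities leading to (6) must then be saturated:

$$K\to0,\qquad I_z\to J(\alpha_1),\qquad2U\to\alpha_1^2+\alpha_2^2 .\tag{11}$$

If $\alpha_1<1/2$, then $I_z\to1$, so $\nu_*$ is carried by the equator.

If $\alpha_1\ge1/2$, equality holds in the limit of (4), which forces $|\mathbf p|=1$ and $z=0$. A measure on $B$ whose barycentre is on the boundary is a point mass. Therefore

$$\nu_*=\alpha_1\delta_{\mathbf q}+(1-\alpha_1)\delta_{\mathbf p},\qquad\mathbf p\text{ on the equator},\qquad\mathbf q=-\frac{1-\alpha_1}{\alpha_1}\mathbf p .\tag{12}$$

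The first core exhausts the atom at $\mathbf q$, so the halo and the second core both converge to $\mathbf p$.

In both cases $m_2,m_k\to\sigma$ and $m_1\to\alpha_1$. The upper bound on $m_1$ follows from $m_1\le m_k$ in the first case and from (12) in the second.

These conclusions hold for every extremal sequence. Hence a configuration with $K\ge0$ that violates them by a fixed amount must eventually have $m_k\ge\sigma+\zeta'$, for some fixed $\zeta'>0$. We have proved the following.

**Result 1.** *For $\epsilon>\epsilon_0$,*

$$\frac{\log Z}{N\log(1/a)}\longrightarrow-d\,\sigma(\epsilon).\tag{13}$$

*Given $\zeta>0$, there is $c>0$ such that eventually, outside an event of probability $e^{-cN\Lambda}$, the vector $(m_1,m_2,m_k)$ is within $\zeta$ of $(\alpha_1,\sigma,\sigma)$ for an optimal list $\alpha$. If $\epsilon<\Omega$, then $I_z$ is also within $\zeta$ of $J(\alpha_1)$. The mass concentrates on the equator if $\alpha_1<1/2$, and as in (12) otherwise.*

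In particular $m_k-m_2\to0$, so there is never a third core with a finite fraction of the mass.

## 3. Mean field theory.

The mean field entropy of [3] is, up to a constant,

$$\mathcal S[\rho]=-\int\rho\log\rho+\frac d2\log K[\rho],\qquad T=\frac1\beta=\frac{2K}{d}.\tag{14}$$

We maximize it over probability densities on $B$ with zero mean and $K>0$. Let $\epsilon_0<\epsilon<\Omega$, let $a\to0$, and define the cores with $\eta=\Lambda^{-1/4}$. A maximizer exists, because $\rho_b$ is admissible and $\mathcal S$ is weakly upper semicontinuous.

Jensen's inequality, applied on a union of $k$ balls and on its complement, gives $\mathcal S\le-\Lambda(d\,m_k-o(1))$. On the other hand, $\mathcal S[\rho_b]\ge-\Lambda(d\sigma'+o(1))$. With (9), this shows that $\max\mathcal S/\Lambda\to-d\sigma$ and that the maximizers form an extremal sequence. Thus they obey (11) and (12), and $\beta\to\infty$.

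To obtain the equation for a maximizer $\rho$, vary it along $(1-t)\rho+t\rho'$ and use the concavity of $-\int\rho\log\rho$. One finds that $\rho$ maximizes

$$-\int\rho'\log\rho'+\beta\int\big[u+\gamma(x^2+y^2)\big]\rho',\qquad\gamma=\Omega/I_z^2,$$

among zero-mean densities $\rho'$, where $u,\beta,\gamma$ are those of $\rho$. The solution of this problem is a Gibbs density:

$$\rho=\exp\{\beta(u+V)+\mu\},\qquad V=\gamma(x^2+y^2)+\boldsymbol\lambda\cdot\mathbf r .\tag{15}$$

The multiplier $\boldsymbol\lambda$ is bounded. Indeed, the zero mean gives $-\log|B|\le\int\rho\log\rho\le C\beta+\mu$, while integration over $\boldsymbol\lambda\cdot\mathbf r\ge|\boldsymbol\lambda|/2$ gives $1\ge c\,e^{\beta|\boldsymbol\lambda|/2+\mu}$.

Shift $V$ and $\mu$ so that $\max_BV=0$, and pass to a subsequence on which $V\to V_*$.

**The halo.** Integrating (15) within distance $1/\beta$ of a maximum of $V$ gives $\mu\le d\log\beta+C$.

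By (3), for any $\xi>0$, all but $o(1)$ of the halo mass lies in $\{u\le\xi\}$. That mass tends to $1-\sigma>0$, so $\mu\ge-\beta\xi-C$. Therefore $\mu=o(\beta)$.

It follows that the set $\{u\le\xi,\ V\le-2\xi\}$ has vanishing mass. In the limit, the halo is carried by $\{V_*=0\}$.

**The cores.** Take a core with limiting mass $\alpha_i>0$ and limiting position $\mathbf c$, and put $D=\alpha_i+V_*(\mathbf c)$. By (3), its mass satisfies

$$\alpha_i-o(1)\le(a\Lambda)^de^{\beta(D+o(1))}.$$

By (3) and (11), the core contains a point where $u\ge\alpha_i-o(1)$. Since $|\nabla u|\le C/a$, integration within distance $a/\beta$ of that point gives

$$1\ge c\,(a/\beta)^de^{\beta(D-o(1))}.$$

The two bounds show that $d\Lambda T\to D$. It remains to evaluate $D$, which we do for $\sigma\ne1/2$.

(i) *Two cores.* The second core and the halo both converge to $\mathbf p$. Hence $V_*(\mathbf p)=0$ and $D=\alpha_2$.

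(ii) *One core, $\alpha_1<1/2$.* All the mass is on the equator. If $V_*$ were not constant there, it would have a single maximum there, which would carry the whole halo. Two unequal point masses on a circle cannot have their barycentre at its centre. So $V_*=0$ on the equator, and $D=\alpha_1$.

(iii) *One core, $\alpha_1>1/2$.* Now $\mathbf q$ is an interior point. Let $\chi$ be smooth, compactly supported in the interior of $B$, and equal to 1 near $\mathbf q$. From $\int\nabla(\chi\rho)=0$,

$$\int\chi\rho\,\nabla V=-T\int\rho\,\nabla\chi-\frac12\iint[\chi(\mathbf r)-\chi(\mathbf r')]\,\nabla_{\mathbf r}w(|\mathbf r-\mathbf r'|/a)\,\rho(\mathbf r)\rho(\mathbf r').$$

The kernel of the double integral is bounded by $Ct|w'(t)|$, with $t=|\mathbf r-\mathbf r'|/a$. It tends to zero uniformly for $t\ge\sqrt\Lambda$. For smaller $t$ it vanishes unless $\mathbf r$ is near the support of $\nabla\chi$, a region whose mass tends to zero by (12).

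Hence $\nabla V_*(\mathbf q)=0$. As $V_*$ is quadratic and $V_*(\mathbf p)=0$,

$$V_*(\mathbf q)=-\frac{\Omega}{J(\alpha_1)^2}|\mathbf p-\mathbf q|^2=-\frac{\Omega}{(1-\alpha_1)^2}.$$

Collecting the three cases gives the caloric curve.

**Result 2.** *Let $\epsilon_0<\epsilon<\Omega$ and $\sigma(\epsilon)\ne1/2$. Along any sequence of maximizers whose core masses converge to the optimal list $\alpha$,*

$$d\,T\log(1/a)\longrightarrow\tau=\begin{cases}\alpha_1,&\alpha_2=0,\ \alpha_1<1/2,\\ \alpha_1-\Omega/(1-\alpha_1)^2,&\alpha_2=0,\ \alpha_1>1/2,\\ \alpha_2,&\alpha_2>0.\end{cases}\tag{16}$$

## 4. A Thirring model with mobile cores.

### 4.1. The model.

The function $e(\alpha)$ in (6) defines a Thirring model whose cores are free in number and position. A core of mass $\alpha_i$ has energy $-\alpha_i^2/2$, as in [1,3]. The centre of mass constraint enters through $J$: a core heavier than $1/2$ cannot be balanced at the wall, so it reduces the moment of inertia. By Result 1, equilibrium is the state of least condensed mass compatible with the energy.

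### 4.2. The equations for the core masses.

For $\sigma\le1/2$ the optimal list is given by (8). For $\sigma>1/2$, let $g=1-\sigma\in[0,1/2)$ be the halo mass, and write $\alpha_1=1-y$, $\alpha_2=y-g$. We must minimize

$$f(y)=\Omega\,\frac{1-y}{y}-\frac{(1-y)^2}2-\frac{(y-g)^2}2,\qquad g\le y\le\tfrac12 .\tag{17}$$

Put $y_*=(1+2g)/4$, which lies in $(g,1/2)$. Direct calculation gives

$$f(y)-f(\tfrac12)=\frac{1-2y}{y}\Big[\Omega-\frac{y_*^2}2+\frac{(y-y_*)^2}2\Big],\tag{18}$$

$$f'(y)=\frac{P(y)-\Omega}{y^2},\qquad P(y)=y^2(1+g-2y).\tag{19}$$

The function $P$ increases up to $(1+g)/3>y_*$ and decreases afterwards. Define

$$\Omega_A(g)=P(g)=g^2(1-g),\qquad\Omega_B(g)=P(y_*)=\frac{y_*^2}2=\frac{(1+2g)^2}{32}.$$

Then $\Omega_A<\Omega_B$. Both increase with $g$ and tend to $1/8$ as $g\to1/2$.

By (18), $y=1/2$ is the only minimizer if $\Omega>\Omega_B$. If $\Omega=\Omega_B$ there are exactly two, $y_*$ and $1/2$.

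If $\Omega<\Omega_B$, let $y_0$ be the root of $P=\Omega$ in $(0,y_*)$. By (19), $f$ decreases up to $y_0$, then increases, and may decrease again before $y=1/2$. That endpoint is excluded, since $f(y_*)<f(1/2)$. So the unique minimizer is $\max(g,y_0)$. In summary,

$$y=\begin{cases}g,&\Omega\le\Omega_A(g)\quad\text{(single core)},\\ y_0,&\Omega_A(g)<\Omega<\Omega_B(g)\quad\text{(binary A)},\\ 1/2,&\Omega>\Omega_B(g)\quad\text{(binary B)}.\end{cases}\tag{20}$$

### 4.3. Limiting cases.

(a) If $\Omega\to0$ at fixed $\epsilon\in(-1/2,0)$, there is one core, with $\alpha_1=\tau=\sqrt{-2\epsilon}$. This is the usual core–halo state.

(b) If $\Omega\ge1/8$, only the last line of (20) occurs. The masses and the temperature then depend on $\epsilon-\Omega$ alone.

(c) If $\epsilon\ge\Omega$, no finite fraction of the mass is condensed.

(d) Suppose the centre of mass and the momentum are left free. The delta function in (2) is absent and $n$ increases by $d/2$. Section 2 applies with (5) replaced by $I_z\le1$, that is, with $J\equiv1$. In the trial state, core and halo are both centred at $(1-2b)\mathbf p$, and no recentring is needed. The optimal list is always $(\sigma,0)$. Thus (13) holds with

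$$\sigma=\sqrt{2(\Omega-\epsilon)},\qquad\Omega-\tfrac12<\epsilon<\Omega,$$

and there is exactly one core, on the equator.

### 4.4. The ground state.

We return to a fixed centre of mass. By section 2, $Z$ eventually vanishes below $\epsilon_0$ and is positive above it, so the ground state energy tends to $\epsilon_0$. Configurations of asymptotically minimal energy form an extremal sequence with $\sigma=1$. Their structure is given by (12) and by (20) with $g=0$.

(i) For $0<\Omega<1/32$ the ground state is a binary with masses $1-y$ and $y$, where

$$y^2(1-2y)=\Omega,\qquad0<y<\tfrac14,\qquad\epsilon_0=2y(1-y)^2-\tfrac12 .$$

(ii) For $\Omega>1/32$ it consists of two equal antipodal bodies, and $\epsilon_0=\Omega-1/4$.

(iii) At $\Omega=1/32$ both have energy $-7/32$, and the mass ratio jumps from 3:1 to 1:1. Intermediate ratios never occur in the limiting ground state.

### 4.5. Phase diagram.

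At fixed $\Omega$, the halo mass $g$ decreases as the energy is lowered. By (20), the second core appears at the energy $\epsilon_1$ given by

$$\begin{aligned}&\epsilon_1=-\tfrac12(1-g)^2(1-2g),\quad\text{where }g^2(1-g)=\Omega,\ g<\tfrac12,&&\text{if }\Omega<\tfrac18,\\&\epsilon_1=\Omega-\tfrac18,&&\text{if }\Omega\ge\tfrac18 .\end{aligned}\tag{21}$$

The two binaries meet when $\Omega=\Omega_B(g)$, that is, at $g=\sqrt{8\Omega}-1/2$. The corresponding energy is

$$\epsilon_2=\sqrt{8\Omega}-3\Omega-\tfrac58,\qquad\tfrac1{32}<\Omega<\tfrac18 .\tag{22}$$

This line starts on the ground state curve at $(\epsilon,\Omega)=(-7/32,1/32)$ and joins (21) at $(0,1/8)$. The four phases are as follows.

**(1) Gas**, for $\epsilon>\Omega$.

**(2) Single core**, for $\epsilon_1<\epsilon<\Omega$. Above $\Omega-1/8$ the core lies on the equator, with $\alpha_1=\tau=\sqrt{2(\Omega-\epsilon)}$. The limiting entropy is strictly convex there. So for every $\Omega$, $\log Z$ has a convex intruder once $N$ is large and $a$ is small.

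If $\Omega<1/8$, the phase continues below $\Omega-1/8$. The core then leaves the wall, and $\epsilon=\Omega\alpha_1/(1-\alpha_1)-\alpha_1^2/2$. By (16), the specific heat of this branch is positive exactly where $(1-\alpha_1)^3<2\Omega$.

**(3) Binary A**, for $\Omega<1/8$. It extends from $\epsilon_1$ down to $\epsilon_2$, or down to $\epsilon_0$ if $\Omega\le1/32$. The heavier core is away from the wall. By (19),

$$\alpha_2=\alpha_1-\frac{\Omega}{(1-\alpha_1)^2},\qquad\epsilon=\frac{\Omega\alpha_1}{1-\alpha_1}-\frac{\alpha_1^2+\alpha_2^2}{2}.$$

Near $y_0$, $P$ increases with both $y$ and $g$. Hence $\tau=y_0-g$ grows as the energy falls, and the specific heat is negative.

**(4) Binary B**, for $\Omega>1/32$. It extends from $\epsilon_2$, or from $\epsilon_1$ if $\Omega\ge1/8$, down to $\epsilon_0$. The cores are antipodal on the equator, and the heavier holds exactly half of the total mass:

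$$\alpha_1=\tfrac12,\qquad\alpha_2=\tau=\sqrt{2(\Omega-\tfrac18-\epsilon)} .$$

The specific heat is again negative.

The limiting masses are continuous at $\epsilon=\Omega$ and at $\epsilon_1$. At $\epsilon_2$ they jump:

$$(\alpha_1,\alpha_2):\qquad\big(1-\sqrt{2\Omega},\ \tfrac12-\sqrt{2\Omega}\big)\ \longrightarrow\ \big(\tfrac12,\ 1-2\sqrt{2\Omega}\big).\tag{23}$$

Thus the lighter mass doubles as the energy is lowered through $\epsilon_2$. By (16), so does the temperature.

This transition is already present at small finite $a$. On its two sides $I_z$ tends to $J_A=\sqrt{2\Omega}/(1-\sqrt{2\Omega})<1$ and to $1$. Take disjoint neighbourhoods of these two values, and a sufficiently short closed energy interval about $\epsilon_2$.

Result 1 holds along every convergent sequence of energies. By compactness, for all large $N$ and small $a$, the probability that $I_z$ lies in neither neighbourhood is at most $e^{-cN\Lambda}$ throughout the interval. One neighbourhood dominates at each end, and their probabilities are continuous in $\epsilon$. At some energy they are therefore equally likely, with an entropy barrier proportional to $N$ between them. This is phase coexistence, and it survives $N\to\infty$ at fixed $a$.

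The same holds for (14). At fixed small $a$, the energies admitting a maximizer of each type form two non-empty sets that cover the interval. They are closed, because a weak limit of maximizers at convergent energies is a maximizer. So they intersect, at an energy that tends to $\epsilon_2$ as $a\to0$. The ratio of the two coexisting temperatures tends to 2.

### 4.6. Discussion.

The critical angular momentum of [3] has no counterpart here. Once the core can move, rotation shifts the collapse to the energy $\epsilon=\Omega$ but does not prevent it. The expected fragmentation occurs and stops at two bodies. It depends on the centre of mass constraint, which reconciles the binaries of [4–6] with the single core of [7].

There is also a quantitative check. Fliegans and Gross [4] used $d=2$, $N=20$ and $a=0.05$, and their rotation parameter equals $N\Omega/a$. They found two equal clusters near the ground state when it exceeds about 12. Our threshold $\Omega=1/32$ corresponds to 12.5.

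The reduction also applies to the mean field model of [5,6]. There $d=3$, the potential is unsoftened, and the density obeys $\rho\le3/(4\pi a^3)$. The entropy differs from (14) by a constant and a bounded term. In our energy unit, a mass $m$ creates a potential of depth at most $\frac32m^{2/3}$. By Riesz's rearrangement inequality [14], its binding energy is at most that of a saturated ball, $\frac35m^{5/3}$.

The cell argument then gives $U\le\frac35\sum\alpha_i^{5/3}+o(1)$. In the trial state one uses saturated balls as cores and removes them from the halo balls. Since $m^{5/3}$ is strictly convex, (8) is unchanged. Hence $\max\mathcal S/\Lambda\to-3\sigma$, with $\sigma$ computed from this binding law, and the maximizers again have at most two cores, placed as in section 2. The thresholds and eq. (16) are not claimed for that model.

The results have the following limits. They give the leading order in $\log(1/a)$, so convergence at positive temperature may be slow. They concern $E$ and $L^2$ of order $1/a$, where matter presses on the wall. The fixed centre of mass is then a condition on the ensemble, as in [4–6], and not a dynamical conservation law. Metastable states, cores of vanishing mass fraction, and the order of the transitions at $\epsilon=\Omega$ and $\epsilon_1$ for finite $a$ are not resolved.

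## 5. Conclusions.

For large $N$ and small softening, the entropy per particle of a rotating self-gravitating gas is $-d\sigma\log(1/a)$ to leading order. Here $\sigma$ is the least condensed mass allowed by the energy and the angular momentum. This follows from the $N$-body distribution, and mean field theory reproduces it.

Minimizing the condensed mass gives the whole phase diagram. With a fixed centre of mass, the gas first forms one core. A second appears only after the first holds at least half of the mass, and a third never appears. The two binary phases are separated by the first order line (22), which ends on the ground state at $\Omega=1/32$. Collapse and negative specific heat occur at every angular momentum.
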